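\documentclass[noshowpacs,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Hamilton theory of vector NLS soliton motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an energetically stable soliton of coupled nonlinear Schr\"odinger
equations, placed on a smooth, stable, evolving flow, follows a Hamiltonian trajectory
up to an error of the order of its own width. The numbers of dark and bright components
are arbitrary, each component may feel its own potential, integrability is not needed,
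and the density may vanish in the core. We verify the stability condition in two cases.
For dark-bright solitons of the Manakov system this gives an explicit Newton equation
on a time-dependent flow. For a weakly immiscible two-component condensate it proves
that a soliton driven by a constant force performs Bloch oscillations.
\end{abstract}

\maketitle

\section{Introduction}

A dark soliton that is narrow compared with the flow carrying it has a well-defined
position, and one expects this position to obey a closed mechanical equation. The
equation is not obvious, because the phase jump and the number of missing particles
change along the path, and these changes set the surrounding fluid in motion. For the
scalar defocusing nonlinear Schr\"odinger (NLS) equation this counterflow enters the
canonical momentum \cite{shev} and gives the oscillation frequency $\om_0/\sqrt2$ in a
trap of frequency $\om_0$ \cite{ba00,kp}. Mixtures show further effects. A second
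component filling the core slows the oscillations \cite{ba01}, and in an immiscible
mixture even a constant force produces periodic motion. The latter effect was predicted
for magnets \cite{kgzv} and for condensates \cite{bres}, and it has been observed
\cite{rabec}.

Kamchatnov \cite{k24} obtained the Hamilton and Newton equations of a scalar dark
soliton on an evolving background by Stokes' continuation from linear waves (see also
Ref.~\cite{ik}). The theory has since been extended to other asymptotically integrable
equations \cite{k25}, to magnetic solitons \cite{k24m} and to breathers \cite{sh}.
These derivations are formal and rely on integrable structure. Error estimates are
classical for bright solitons on zero background \cite{fgjs,hz}. For a non-zero
background the closest theorem is that of Holmer and Malik \cite{hm}. They treat a
scalar gray soliton in a prescribed field coupled to the momentum density. In their
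model the background stays uniform, the density must not vanish, and the proof uses
virial estimates for the cubic profile. For dark-bright solitons there are variational
existence results \cite{lm}, but we know of no theorem on their motion along a
large-scale flow.

The aim of this article is to prove the Hamilton equations for systems with any number
of components and a general density-dependent nonlinearity. The background varies by
order one and evolves under external potentials. The errors have the same orders as in
Ref.~\cite{hm}. We use the modulated energy of semiclassical analysis \cite{lz}, the
momentum defined modulo the phase winding \cite{bgss}, and the energy method of
Ref.~\cite{gss}. The main additional step is an averaging argument that takes the place
of virial estimates and needs only energetic stability. We then apply the theorem to the
Manakov system, recovering the equations of Ref.~\cite{k24} as a special case, and to a
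non-integrable mixture.

\section{Hamilton equations for vector soliton dynamics}\label{s2}

We consider the system
\begin{equation}\label{nls}
 i\eps\psi_{j,t}+\frac{\eps^2}{2}\psi_{j,xx}=F_j(n,x,t)\psi_j,\qquad
 n_j=|\psi_j|^2,\qquad j=1,\dots,m.
\end{equation}
Here $\eps$ is the ratio of the soliton's width to the scale of the background. The
smooth real function $F$ contains both the interaction and the potentials, and its
indices denote derivatives with respect to the $n_j$. We divide the components into
dark ones, $j\in D$, and bright ones, $k\in B$. The dark components have background
densities $\rho_j>0$ and phases $s_j$ obeying
\begin{equation}\label{euler}
 \rho_{j,t}+(\rho_ju_j)_x=0,\qquad s_{j,t}+\tfrac12u_j^2+F_j(\rho,x,t)=0,\qquad
 u_j=s_{j,x}.
\end{equation}
For the bright ones we put $\rho_k=u_k=s_k=0$. A prime means $\eps\prt_x=\prt_y$,
where $y$ is the distance from the soliton divided by $\eps$. Integrals without limits
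are over $y\in\mathbb R$, sums without a range are over all components, and
$\la f,g\ra=\re\int\sum\bar f_jg_j$. The substitution $\psi_j=e^{is_j/\eps}\phi_j$ gives
\begin{equation}\label{phi}
 i\eps\left(\prt_t+u_j\prt_x+\tfrac12u_{j,x}\right)\phi_j=-\tfrac12\phi_j''+G_j\phi_j,
 \qquad G=F(n)-F(\rho)-\sum_DF_j(\rho)(n_j-\rho_j).
\end{equation}
We write $\eta_j=n_j-\rho_j$ and $J_j=\im(\bar\phi_j\phi_j')$. The derivatives $G_x$
and $G_t$ are taken at fixed $n$.

A velocity $V$ and chemical potentials $\mu_k$ are called \emph{subcritical} at $(x,t)$
if they satisfy the Landau criterion at $n=\rho$,
\begin{equation}\label{landau}
 \left(F_{jl}-\delta_{jl}\frac{(u_j-V)^2}{\rho_j}\right)_{j,l\in D}>0,\qquad
 F_k-\mu_k-\frac{V^2}{2}>0\quad(k\in B).
\end{equation}
Such pairs $(V,\mu)$ form a convex set. Now freeze $(x,t)$, and put $c_j=u_j-V$ and
$\mu_j=0$ for $j\in D$. A \emph{soliton} is a non-constant solution $Q(y)$ of
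\begin{equation}\label{prof}
 -\tfrac12Q_j''-ic_jQ_j'+(G_j-\mu_j)Q_j=0
\end{equation}
with subcritical $(V,\mu)$, with $Q',\eta_j\in L^2$, and with $0<N_k=\int n_k<\infty$.
We mark values on the soliton by a superscript $Q$.

The fluxes $J_j+c_j\eta_j$ of a soliton are constant, hence zero. This eliminates the
dark phases in the tails and leaves $|D|+2|B|$ real second-order equations. By
Eq.~(\ref{landau}) their linearization at the background has a positive symbol, so the
background is a hyperbolic point and the tails decay exponentially. Let $L$ be the
linearization of Eq.~(\ref{prof}) at $Q$. The same elimination, together with the $|D|$
constant phases, shows that \emph{the solutions of $Lw=0$ with finite energy on $y<0$
form a space of real dimension $2m$}.

Fix $R\ge1$ so that $|\eta_j^Q|\le\frac12\inf\rho_j$ for $|y|\ge R$, $j\in D$. Let
$\Theta_j$ be a smooth real function equal to a phase of $Q_j$ for $|y|\ge R$, and let
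$\Delta_j=\Theta_j(+\infty)-\Theta_j(-\infty)$. For a field $\Phi$ close to $Q$, let
$\theta_j$ be its phase for $|y|\ge R$, chosen close to $\Theta_j$ at $y=\pm R$ and
continued arbitrarily through the core. We define
\begin{equation}\label{pH}
 P_j=\int(J_j-\rho_j\theta_j'),\qquad p=\sum P_j,\qquad
 H=\int\left(\tfrac12|\Phi'|^2+G\right)+\sum u_jP_j,
\end{equation}
and the action $S=H-Vp-\sum\mu_kN_k$. These expressions allow zeros of $\Phi_j$ in the
core. The ambiguity $2\pi$ in $\Delta_j$ is fixed by continuity along a family.

Let $0\le\chi\le1$ be smooth, equal to $1$ for $|y|\le R$ and to $0$ for $|y|\ge2R$.
Near $Q$ we use the coordinates
\begin{equation}\label{chart}
 \Phi_j=e^{i(1-\chi)\beta_j}\left[Q_j+e^{i\Theta_j}(\alpha_j+i\chi\beta_j)\right]
 \quad(j\in D),\qquad \Phi_k=Q_k+\alpha_k\quad(k\in B),
\end{equation}
with real $\alpha_j,\beta_j$ and complex $\alpha_k$. They are Cartesian in the core and
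polar for $|y|\ge2R$. They range over the energy space $\cX$ with squared norm
$\|\alpha\|_{H^1}^2+\|\beta'\|_{L^2}^2+|\beta(0)|^2$, in which compactly supported
functions are dense. We identify an element of $\cX$ with the first-order variation of
$\Phi$ that it produces. The functionals (\ref{pH}) are smooth on $\cX$, $Q$ is a
critical point of $S$, and the quadratic part of $S$ is the form $\la Lw,w\ra$. By
Eq.~(\ref{landau}) this form is a coercive form plus a compact one.

The kernel of $L$ contains the $m+1$ symmetry modes $Q'$ and $iQ_je_j$, where $e_j$ are
the coordinate vectors. We call the soliton \emph{stable} if $\la Lw,w\ra>0$ for every
$w\in\cX$ that is not a combination of these modes and that preserves $p$ and $N_k$ to
first order,
\begin{equation}\label{constr}
 \la iQ',w\ra=0,\qquad \la Q_ke_k,w\ra=0\quad(k\in B).
\end{equation}
A family of solitons is called smooth if it is smooth in the coordinates (\ref{chart})
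after the dark components are divided by $\sqrt{\rho_j}$. By the stable manifold
theorem, the exponential decay then also holds for derivatives with respect to the
parameters.

Along a smooth family the terms of $dS$ containing $dQ$ cancel by Eq.~(\ref{prof}).
In particular, the boundary term $c_j\rho_jd\Delta_j$ produced by $c_j\int J_j$ cancels
the variation of the counterflow term. Hence
\begin{equation}\label{dS}
 dS=\int\Big(G_xdx+G_tdt+\sum J_jdc_j\Big)-\sum_BN_kd\mu_k-\sum_D\Delta_jd(c_j\rho_j).
\end{equation}
For $H$ as a function of $(x,p,N,t)$ this gives
\begin{equation}\label{dH}
 H_p=V,\qquad H_{N_k}=\mu_k,\qquad
 H_x=\int G_x+\sum_D\left(P_ju_{j,x}-c_j\Delta_j\rho_{j,x}\right).
\end{equation}

\medskip\noindent\textbf{Theorem.} {\it Assume the following.

(i) Eqs.~(\ref{euler}) have a smooth solution with $\rho_j>0$ on
$\mathbb R\times[0,T]$, and a subcritical pair exists at every point. The functions
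$F,\rho,u$ are independent of $x$ for large positive $x$ and for large negative $x$.

(ii) For fixed $N_k$ there is a smooth family of stable solitons parametrized by
$(x,p,t)$ in an open set. A solution $x_0(t),p(t)$ of
\begin{equation}\label{ham}
 \dot x_0=H_p,\qquad \dot p=-H_x
\end{equation}
stays in this set for $0\le t\le T$. Let $Q(y,t)$ be the corresponding soliton.

Take the initial data
\[
 \phi_j(x,0)=r_j(x)Q_j(y,0)+h_j(y),\qquad y=\frac{x-x_0(0)}{\eps},\qquad h\in H^\infty,
\]
where $r_j=[\rho_j(x,0)/\rho_j(x_0(0),0)]^{1/2}$ for $j\in D$ and $r_k=1$ for $k\in B$.
There are $\eps_0,C>0$ such that, if $\eps+\|h\|_{H^1}\le\eps_0$, the solution of
Eq.~(\ref{nls}) exists on $[0,T]$ and has the form
\begin{equation}\label{dec}
 \phi_j(x,t)=e^{i\gamma_j(t)}\Phi_j(y,t),\qquad \Phi=Q+w,\qquad y=\frac{x-X(t)}{\eps},
\end{equation}
with
\begin{equation}\label{main}
 |X-x_0|+\delta^2\le C\left(\eps+\|h\|_{H^1}\right),\qquad
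 \delta^2=|w(0)|^2+\int\Big(|w'|^2+\sum_D(\eta_j-\eta_j^Q)^2+\sum_B|w_k|^2\Big).
\end{equation}
Here $\eta_j=|\Phi_j|^2-\rho_j(x,t)$ and $\eta_j^Q=|Q_j|^2-\rho_j(x_0,t)$.}

\medskip
Thus for $h=0$ the position is predicted to within a bounded number of widths along a
path of order $1/\eps$ widths.

\section{Proof of the Hamilton equations}

For fixed $\eps$ the difference $\psi_j-e^{is_j/\eps}\phi_j(x,0)$ solves a semilinear
Schr\"odinger equation in Sobolev spaces. A smooth solution therefore exists and can be
continued as long as it is bounded (cf.\ Ref.~\cite{gerard}). Below, constants do not
depend on $\eps$ or $h$.

By convexity and a partition of unity we choose smooth fields $b(x,t),\nu_k(x,t)$ that
are subcritical everywhere, equal $V(t),\mu_k(t)$ in a fixed neighborhood of the path
$x_0(t)$, and are independent of $x$ for large $\pm x$. For any $f(x,t)$ put
$\tilde f(x,t)=f(X+\eps(1-\chi(y))y,t)$, which is constant across the core. With
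$f_j=(u_j-b)\rho_j$ we define the action and the momentum of the whole field,
\[
 \cS=\int\Big(\tfrac12|\Phi'|^2+G-\sum_B\nu_kn_k+\sum(u_j-b)J_j
 -\sum_D\tilde f_j\theta_j'\Big),\qquad
 \cP=\int\sum(J_j-\tilde\rho_j\theta_j'),
\]
and the total error
\[
 \cE=\eps+\delta^2+|X-x_0|+|\cP-p|+\sum_B\Big|\int n_k-N_k\Big|.
\]
The last term is conserved. We work on a time interval where $\cE$ is small and show
that $\cE(t)\le C\cE(0)$. By the Sobolev inequality $\eta_j-\eta_j^Q$ and $w_k$ are then
uniformly small. Hence $\Phi$ is bounded, and its dark components stay away from zero
for $|y|\ge R$.

We call $\lambda(w)=\la g_0,w\ra+\la g_1,w'\ra$ a \emph{local form} if
$e^{a|y|}g_{0,1}\in C^1([0,T];L^2)$ for some $a>0$. Point values of $w$ are local forms.
Since $|w(y)|\le\delta(1+|y|^{1/2})$, every local form is $O(\delta)$.

\medskip\noindent\emph{1. Position and phases.}
The functions $Y_0=iQ'$ and $Y_j=Q_je_j$ are linearly independent. Taking $R$ large
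enough, we may assume that the matrix $\la Y_l,\chi Y_{l'}\ra$ is invertible. The
implicit function theorem then determines $X(t)$ and $\gamma_j(t)$ by the conditions
\begin{equation}\label{orth}
 \la iw,\chi Y_l\ra=0,\qquad l=0,\dots,m.
\end{equation}
Put $\om_0=\dot X-V$ and $\om_j=\eps\dot\gamma_j+\mu_j$. Eq.~(\ref{phi}) becomes
\begin{equation}\label{Phi}
 i\eps\Phi_{j,t}=-\tfrac12\Phi_j''-i(u_j-V)\Phi_j'+(G_j-\mu_j)\Phi_j
 +i\om_0\Phi_j'+\om_j\Phi_j-\tfrac{i\eps}2u_{j,x}\Phi_j.
\end{equation}
Pair it with any $Z$ such that $e^{a|y|}Z\in C^1([0,T];H^1)$. Since
$|x-x_0|\le|X-x_0|+\eps|y|$, we get
\begin{equation}\label{weak}
 \eps\frac{d}{dt}\la iw,Z\ra=\la Lw,Z\ra+\sum_{l=0}^m\om_l\la Y_l,Z\ra
 +O(\cE+\delta|\om|).
\end{equation}
For $Z=\chi Y_l$ the left-hand side vanishes. Therefore each $\om_l$ is a local form
plus $O(\cE)$, and the error in Eq.~(\ref{weak}) is $O(\cE)$.

\medskip\noindent\emph{2. Balance laws.}
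For $|y|\ge2R$ we use the variables $\xi=(\eta_j,|\Phi_j|',\theta_j',\Phi_k,\Phi_k')$,
$j\in D$, $k\in B$. They satisfy $\|\xi-\xi^Q\|_{L^2}\le C\delta$. Consider an integral
$I$ whose density is smooth in $\Phi$ and at most quadratic in $\Phi'$, with possible
extra terms proportional to $\theta_j(R)-\theta_j(-R)$. Suppose that for $|y|\ge2R$ the
density is a function of $(x,t,\xi)$ with no constant or linear terms in $\xi$. Then
\begin{equation}\label{rule}
 I=I^Q+\lambda(w)+O(\eps+|X-x_0|+\delta^2),
\end{equation}
where $I^Q$ is the value on the soliton with coefficients frozen at $x_0$, and the local
form $\lambda$ is the first variation of the frozen integral. Indeed, in the Taylor
expansion about $\xi^Q$ the remainder is $O(|\xi-\xi^Q|^2)$. The terms of order zero and
one have exponentially decaying coefficients, so in them we may replace $x$ by $x_0$ and
linearize $\xi-\xi^Q$ in $w$. On $|y|\le2R$ we expand directly in $w$.

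In particular, $\cS-S=O(\cE)$, where $S(t)$ is the action of $Q(\cdot,t)$, and
\begin{equation}\label{Pexp}
 \cP-p=-2\la iQ',w\ra+O(\eps+|X-x_0|+\delta^2).
\end{equation}
Also $\int n_k-N_k=2\la Q_ke_k,w\ra+O(\delta^2)$. Let $\ell_1,\ell_2,\dots$ be the forms
in Eqs.~(\ref{constr}) and (\ref{orth}). We conclude that
\begin{equation}\label{ell}
 \ell_i(w)=O(\cE).
\end{equation}
For the initial data, all local forms and $\delta^2$ are $O(\eps+\|h\|_{H^1})$. Imposing
Eq.~(\ref{orth}) shifts $X/\eps$ and $\gamma_j$ by the same order and preserves these
bounds. Hence $\cE(0)\le C(\eps+\|h\|_{H^1})$.

At fixed $x$, Eq.~(\ref{phi}) implies
\begin{align*}
 &n_{j,t}+\prt_x(u_jn_j+J_j)=0,\qquad
 J_{j,t}+\prt_x\left(u_jJ_j+|\phi_j'|^2-\tfrac14n_j''\right)
 +u_{j,x}J_j+n_j\frac{dG_j}{dx}=0,\\
 &\eps\prt_t\arg\phi_j=-\Gamma_j,\qquad
 \Gamma_j=u_j\theta_j'+\tfrac12\theta_j'^2+G_j-\frac{|\phi_j|''}{2|\phi_j|},\\
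 &\frac{d}{dt}\int\left(\tfrac12|\phi'|^2+G\right)=\int\Big(G_t
 -\sum\left[G_j\prt_x(u_jn_j)+u_{j,x}|\phi_j'|^2+\tfrac\eps4u_{j,xx}n_j'\right]\Big).
\end{align*}
Combining these laws and integrating by parts, we obtain the exact identity
\begin{equation}\label{bal}
\begin{split}
 \dot\cS=\int\Big\{&G_t+bG_x+b_x\Big(G-|\Phi'|^2-\sum n_jG_j\Big)
 +\sum(u_{j,t}-b_t+bu_{j,x}-u_jb_x)J_j\\
 &-\frac\eps4b_{xx}\sum n_j'-\sum_B(\nu_{k,t}n_k+\nu_{k,x}J_k)
 -\sum_D\big(\theta_j'\prt_t\tilde f_j+\Gamma_j\prt_x\tilde f_j\big)\Big\}.
\end{split}
\end{equation}
Since $\prt_x\tilde f_j=0$ in the core, zeros of $\Phi_j$ cause no singularity.

We integrate the last term of $\Gamma_j$ by parts once. The terms with a factor
$\eps b_{xx}$ or $\eps f_{j,xx}$ are linear in $\Phi'$ and supported in $|y|\le C/\eps$,
so they contribute $O(\eps+\sqrt\eps\,\delta)=O(\cE)$. For $|y|\ge2R$ the part of the
remaining density that is linear in $\xi$ coincides with that of
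\[
 -\sum_D\left[\rho_{j,t}+(\rho_ju_j)_x\right]\left[G_j+(u_j-b)\theta_j'\right],
\]
which vanishes by Eq.~(\ref{euler}). The velocity $\dot X=V+\om_0$ enters only for
$|y|\le2R$, and linearly. Thus Eq.~(\ref{rule}) applies to $\dot\cS$.

On the soliton $b=V$, $b_x=0$ and $\Gamma_j=V\theta_j'$. The integral of the last sum in
Eq.~(\ref{bal}) is then $\sum(f_{j,t}+Vf_{j,x})\Delta_j$, and Eq.~(\ref{dS}) shows that
the soliton value of $\dot\cS$ is $\dot S$. Eq.~(\ref{bal}) holds for any $b$, and
replacing $b$ by $b-1$ adds $\cP$ to $\cS$. So Eq.~(\ref{rule}) also applies to
$\dot\cP$, with the soliton value
\[
 -\int\Big(G_x+\sum u_{j,x}J_j\Big)-\sum_D(\rho_{j,t}+V\rho_{j,x})\Delta_j=-H_x=\dot p,
\]
by Eqs.~(\ref{euler}) and (\ref{dH}). We have shown that \emph{the time derivatives of
$X-x_0$, $\cP-p$ and $\cS-S$ are local forms plus $O(\cE)$}.

\medskip\noindent\emph{3. Averaging.}
The bound $O(\delta)$ for these local forms is too weak. We claim that every local form
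can be written as
\begin{equation}\label{avg}
 \lambda(w)=\dot K+O(\cE),\qquad |K|\le C\sqrt\eps\,\delta.
\end{equation}
This property is preserved by sums and by multiplication by $C^1$ functions of $t$.

First we prove it for $\om_j$, $j\in D$. Let $\chi_1$ be smooth, supported in $(1,2)$
and of unit integral. Put $K=-\eps^2\int\chi_1(\eps y)(\theta_j-\Theta_j)$, with
$\theta_j=\arg\Phi_j$. Since $|\theta_j-\Theta_j|\le C\delta\sqrt y$ there, $K$ has the
required size. Eq.~(\ref{Phi}) gives
\[
 \dot K=\om_j+\eps\int\chi_1(\eps y)(\Gamma_j-\dot X\theta_j')+O(\eps).
\]
After one integration by parts the integrand is $O(|\xi|+|\xi|^2)$ on an interval of
length $1/\eps$. Hence $\dot K=\om_j+O(\cE)$.

Now take any local form $\lambda$. By stability, $L$ is positive on the common kernel of
the linearly independent forms $\ell_i$. Being coercive plus compact, it is coercive
there. The system
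\begin{equation}\label{Z}
 \la LZ,\cdot\,\ra+\sum a_i\ell_i=\lambda,\qquad \ell_i(Z)=0
\end{equation}
therefore has a unique solution $Z\in\cX$, $a_i\in\mathbb R$, of class $C^1$ in $t$.

To find the tails of $Z$ we use the Combes--Thomas argument \cite{ct}. For $|y|\ge2R$
the quadratic form involves $\beta$ only through $\beta'$. Conjugate the system
(\ref{Z}) by the multiplication of $(\alpha,\beta')$ by $\exp[a\max(|y|-2R,0)]$, leaving
$\beta(0)$ fixed. This changes the operator by $O(a)$ in norm, so it remains invertible
for small $a$, and the right-hand side remains bounded. Consequently the coordinates
$\alpha,\beta'$ of $Z$ are $C^1$ in $t$ in exponentially weighted spaces. The phases
$\beta_j$ tend to limits at $\pm\infty$, so
\[
 Z=Z^0+\sum_DiA_jQ_je_j.
\]
Here $Z^0$ is admissible in Eq.~(\ref{weak}), and each $A_j(y,t)$ is real, smooth in
$y$, and independent of $y$ for $y\ge1$ and for $y\le-1$.

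For the non-decaying part we use the exact continuity equation in the moving frame,
$\eps\eta_{j,t}=-[J_j+(u_j-\dot X)\eta_j]'$. Put
\[
 K_j=\frac\eps2\int A_j\,\chi(\eps y)\,(\eta_j-\eta_j^Q)=O(\sqrt\eps\,\delta).
\]
The terms of $\dot K_j$ that contain $A_{j,t}$, $\eta^Q_{j,t}$ or the derivative of the
cut-off are $O(\eps+\sqrt\eps\,\delta)$. Therefore
\[
 \dot K_j=\frac12\int A_j'\left[J_j+(u_j-\dot X)\eta_j\right]+O(\cE)
 =\la Lw,iA_jQ_je_j\ra+\om_0\la iQ',iA_jQ_je_j\ra+O(\cE).
\]
For the second equality, note that the pairing of the left-hand side of
Eq.~(\ref{prof}), evaluated on $\Phi$, with $iA_j\Phi_je_j$ equals
$\frac12\int A_j'(J_j+c_j\eta_j)$, and linearize at $Q$. Here $\la Lw,Z\ra$ is
understood as a local form in $w$, so it is enough to check such identities for
compactly supported $w$.

We add these relations to Eq.~(\ref{weak}) for $Z^0$. The terms with $\om_0$ and
$\om_k$, $k\in B$, drop out because $Z$ satisfies Eq.~(\ref{constr}). By
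Eqs.~(\ref{Z}) and (\ref{ell}),
\[
 \frac{d}{dt}\Big(\eps\la iw,Z^0\ra+\sum_DK_j\Big)
 =\lambda(w)+\sum_D\om_j\la Q_je_j,Z^0\ra+O(\cE).
\]
The $\om_j$ have already been treated, so Eq.~(\ref{avg}) follows. Together with
step 2 it gives
\begin{equation}\label{upper}
 |X-x_0|+|\cP-p|+|\cS-S|\le
 C\Big(\cE(0)+\sqrt\eps\,\delta+\int_0^t\cE\,dt'\Big).
\end{equation}

\medskip\noindent\emph{4. Lower bound for the action.}
For a field $\hat\Phi$ on the frozen background, let $\hat\delta$ be defined as in
Eq.~(\ref{main}). If $\hat\delta$ is small, it is equivalent to the norm of the
coordinates (\ref{chart}). This is clear for $|y|\le2R$. Outside, it follows from
\[
 \eta_j-\eta_j^Q=\alpha_j(2|Q_j|+\alpha_j),\qquad
 \hat\Phi_j'-Q_j'=e^{i\theta_j}(\alpha_j'+i|\hat\Phi_j|\beta_j')
 +O\big(e^{-a|y|}|\hat\Phi-Q|\big).
\]
Stability and Taylor's formula then give
\begin{equation}\label{coer}
 S[\hat\Phi]-S\ge c\hat\delta^2-C\sum\ell_i(\hat\Phi-Q)^2,\qquad c>0.
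\end{equation}

By the mean value theorem there is $M\in[\cE^{-1/4},2\cE^{-1/4}]$ such that
$\sum_D\eta_j^2+\sum_Bn_k\le C\cE^{5/4}$ at both points $y=\pm M$. Let $\hat\Phi=\Phi$
on $[-M,M]$. Outside, keep the phases constant and let the moduli relax to
$\sqrt{\rho_j(x_0,t)}$ as $e^{M-|y|}$. Since $|x-x_0|\le C\cE^{3/4}$ for $|y|\le M$,
this extension contributes $O(\cE^{5/4})$ to $S[\hat\Phi]$, and $\hat\delta^2$ differs
by $O(\cE^{9/8})$ from the part of $\delta^2$ coming from $|y|\le M$. Also
$\ell_i(\hat\Phi-Q)=O(\cE)$ by Eq.~(\ref{ell}).

Put $\cE_1=\eps+|X-x_0|$. Freezing the coefficients of $\cS$ on $[-M,M]$ changes it by
at most
\[
 C\cE_1+C\int_{-M}^M|x-x_0|\Big(|\Phi'|+\sum|\eta_j|+|x-x_0|\Big)dy
 \le C\cE_1\big(1+M^{3/2}\delta+M^3\cE_1\big)\le C\cE_1.
\]
For $|y|>M$ the variables $\eta_j$ and $\Phi_k$ are small. Since $(b,\nu)$ is
subcritical, the density of $\cS$ is at least $c|\xi|^2$ there, and $\xi^Q$ is
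exponentially small. Adding the two regions, we find
\begin{equation}\label{lower}
 \cS-S\ge c\delta^2-C\cE_1-C\cE^{9/8}.
\end{equation}

\medskip\noindent\emph{5. End of the proof.}
Eqs.~(\ref{upper}) and (\ref{lower}) give
\[
 \cE\le C\Big(\cE(0)+\sqrt{\eps\cE}+\cE^{9/8}+\int_0^t\cE\,dt'\Big).
\]
The two middle terms can be absorbed, because $\eps\le\cE(0)$ and $\cE$ is small.
Gronwall's inequality yields $\cE(t)\le C\cE(0)$. For small $\eps_0$, continuity extends
this bound, and with it the solution, to all of $[0,T]$. This proves the theorem.

For periodic motion on a stationary background, the bound $\cE(T)\le C\cE(0)$ can be
iterated. For $h=0$ the error then stays below $\sqrt\eps$ during a number of periods
proportional to $\ln(1/\eps)$.

\section{Newton equation}

We turn to the Manakov system with two potentials,
\[
 F=\tfrac12(n_1+n_2)^2+U_1(x,t)n_1+U_2(x,t)n_2,\qquad D=\{1\},\quad B=\{2\}.
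\]
The background obeys $\rho_t+(\rho u)_x=0$ and $u_t+uu_x+\rho_x=-U_{1,x}$. A subcritical
pair always exists: take the velocity $u$ and a large negative chemical potential.

Let $\zeta=v+i\ka=|\zeta|e^{i\vphi}$ lie in the half-disk $\ka>0$, $|\zeta|^2<\rho$. The
dark-bright soliton \cite{sk,ba01} is
\begin{equation}\label{db}
 Q_1=\sqrt\rho\,(\cos\vphi-i\sin\vphi\tanh\ka y),\qquad
 Q_2=\sqrt{\frac{N\ka}2}\,\frac{e^{iVy}}{\cosh\ka y},
\end{equation}
with $V=u+v$, $\mu=\rho+U_2-\frac12(V^2+\ka^2)$ and $\rho/|\zeta|^2=1+N/(2\ka)$. The
last relation is the imaginary part of
\begin{equation}\label{spec}
 u+\zeta+\frac\rho\zeta=q-\frac i2N,
\end{equation}
whose real part defines $q$. The left-hand side is the quasi-classical spectral
parameter of Ref.~\cite{zakh}, and a similar complex parameter is used for breathers in
Ref.~\cite{sh}. It maps the half-disk one-to-one onto the lower half-plane, so $q$ and
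$N>0$ determine $\zeta$.

The integrals (\ref{pH}) are elementary:
\begin{equation}\label{pHdb}
 p=Nu+2\rho\vphi-2v\ka,\qquad
 H=up+\frac43\ka^3+\frac N2(\ka^2+v^2-u^2)+N(\rho+U_2).
\end{equation}
Since $p-Nu=\im(2\rho\ln\zeta-\zeta^2)$, Eq.~(\ref{spec}) gives
\begin{equation}\label{dp}
 dp=(N+2\ka)\,du+2\vphi\,d\rho-2\ka\,dq+V\,dN.
\end{equation}
In particular, $p$ can replace $q$ as a parameter.

To check stability we use the following form of the criterion of Ref.~\cite{gss}.
A soliton is stable if
(a) the kernel of $L$ in $\cX$ has dimension $m+1$;
(b) $L$ has exactly one negative direction; and
(c) $dV\,dp+\sum d\mu_k\,dN_k<0$ for some variation $dQ$ among solitons on the same
background.
Indeed, differentiation of Eq.~(\ref{prof}) shows that the expression in (c) equals
$2\la L\,dQ,dQ\ra$, and that Eq.~(\ref{constr}) implies $\la L\,dQ,w\ra=0$. By (b), $L$
is non-negative on such $w$ and vanishes only on its kernel. If (a) holds on a connected
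family, the number of negative directions is constant, so (b) need only be checked at
one point.

For (a), put $W=\ka^2/\cosh^2\ka y$, $f_1=e^{-ivy}Q_1$, $f_2=e^{-iVy}Q_2$, and
\[
 f_0=e^{\ka_0y}(\ka_0-\ka\tanh\ka y),\qquad \ka_0=\sqrt{\rho-v^2}>\ka.
\]
These functions satisfy $f_j''+(k_j^2+2W)f_j=0$ with $k_0^2=-\ka_0^2$, $k_1^2=v^2$ and
$k_2^2=-\ka^2$. For $j=1,2$ let
\[
 \Omega_j=\int_{-\infty}^yf_0f_j\,dy=\frac{f_0'f_j-f_0f_j'}{\ka_0^2+k_j^2}.
\]
Explicitly,
\[
 |\Omega_1|^2=\frac{\rho\,e^{2\ka_0y}}{|\zeta|^2}
 \left|\frac{\ka^2-iv\ka_0}{\ka_0-iv}-\ka\tanh\ka y\right|^2,\qquad
 |\Omega_2|^2=e^{2\ka_0y}|Q_2|^2,
\]
and these add up to $f_0^2$. The squared eigenfunctions $w_j=f_0\Omega_j$ therefore obey
\[
 w_j''+(k_j^2+2W)w_j=2(f_0^2)'f_j=4f_j\,\re(\bar f_1w_1+\bar f_2w_2).
\]
After the phase factors are restored, this is the equation $Lw=0$. The solution decays
as $y\to-\infty$ and grows as $y\to+\infty$. With the three symmetry modes it spans the
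four-dimensional space found in Sec.~\ref{s2}, which proves (a).

For (b) take $v=0$, remove the phase factors so that $Q$ is real, and write
$w=\alpha+i\beta$ with real $\alpha,\beta$. Put $h_1[f]=\int(\frac12f'^2-Wf^2)$ and
$h_2[f]=h_1[f]+\frac12\ka^2\int f^2$. Then
\[
 \la Lw,w\ra=h_1[\beta_1]+h_2[\beta_2]+h_1[\alpha_1]+h_2[\alpha_2]
 +2\int(Q_1\alpha_1+Q_2\alpha_2)^2.
\]
Here $h_2\ge0$, while $h_1$ has exactly one negative direction and is non-negative on
odd functions. The part depending on $\alpha$ splits by parity. It is clearly
non-negative for odd $\alpha_1$ and even $\alpha_2$. For even $\alpha_1$ and odd
$\alpha_2$, smooth and compactly supported, write $\alpha_j=\sigma_jQ_j'$. Since
$LQ'=0$, this part equals
\[
 \frac12\int\Big[\sum Q_j'^2\sigma_j'^2-n_1'n_2'(\sigma_1-\sigma_2)^2\Big],
\]
which is non-negative because $n_1'n_2'\le0$. This proves (b).

Finally, at fixed background Eqs.~(\ref{spec}) and (\ref{dp}) give
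\[
 dV\,dp+d\mu\,dN=-2\ka\,\re\left[(1-\rho/\zeta^2)\,d\zeta^2\right].
\]
This form takes both signs, which proves (c). The theorem thus applies to every
soliton (\ref{db}).

It remains to transform Eqs.~(\ref{ham}). Eq.~(\ref{dH}) reads
\[
 H_x=(p-NV)u_x+2(\ka-v\vphi)\rho_x+N(\rho+U_2)_x.
\]
Along the path, $\dot\rho=v\rho_x-\rho u_x$ and $\dot u=vu_x-\rho_x-U_{1,x}$. With
Eq.~(\ref{dp}) we obtain
\[
 \dot p+H_x=NU_{2,x}-(N+2\ka)U_{1,x}-2\ka\dot q.
\]
The gradients of the background have cancelled, and we arrive at the Newton equation
\begin{equation}\label{newton}
 \frac{d}{dt}\left[2\dot x_0-u+\frac{N}{2\ka}(\dot x_0-u)\right]
 =-U_{1,x}+\frac N{2\ka}(U_2-U_1)_x.
\end{equation}
The bracket equals $q$, and $\ka$ is found from Eq.~(\ref{spec}). For equal potentials
$\dot q=-U_x$. Then $q$ stays finite, and the theorem holds as long as the background
satisfies assumption (i). Without potentials, $q$ is an integral of motion.

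Two known results serve as checks. On a background at rest in a harmonic trap of
frequency $\om_{\rm tr}$, small oscillations have
$\om^2=\om_{\rm tr}^2/[2+N/(2\ka)]$ with $\ka=\sqrt{\rho+N^2/16}-N/4$, as found formally
in Ref.~\cite{ba01}. For $N=0$ we have $|\zeta|^2=\rho$, and Eqs.~(\ref{pHdb}) and
(\ref{newton}) become the momentum, the Hamiltonian and the equation
$2\ddot x_0=-U_x+\dot u$ of Ref.~\cite{k24}, whose $\ka$ is twice ours. The theorem
covers this case with $m=1$. Condition (a) is then automatic, (b) is checked as above,
and $dV\,dp=-4\ka\,dv^2<0$.

\section{Generalization to non-integrable mixtures}

Stability is an open condition. By the implicit function theorem in the coordinates
(\ref{chart}), a stable soliton persists with the same $p$ and $N_k$ under small changes
of $F,\rho,u$. One fixes the position and the phases by Eq.~(\ref{orth}), and the
corresponding Lagrange multipliers vanish by symmetry. The theorem therefore also holds
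near the Manakov point, on compact sets of soliton parameters.

Bloch oscillations require more, namely a stable family defined for all $p$. We construct
one for a symmetric weakly immiscible mixture, which in suitable units has
\begin{equation}\label{imm}
 F=\frac g2(n_1+n_2-1)^2+\frac12n_1n_2+U(x)n_2,\qquad g\gg1.
\end{equation}
We take $D=\{1\}$, $B=\{2\}$, $\rho=1$ and $u=0$. A frozen $U$ only adds $NU$ to $H$ and
$U$ to $\mu$, so we omit it for the moment.

Write $\Phi=(1+r)z$ with $|z|=1$, and put $n=|z_2|^2$ and $J=\im(\bar z\cdot z')$. Then
\begin{gather*}
 H=\frac12\int\left[r'^2+g(2r+r^2)^2+(1+r)^2|z'|^2+(1+r)^4n(1-n)\right],\\
 p=p[z]+\int(2r+r^2)J,\qquad N=\int(1+r)^2n.
\end{gather*}
We measure $r$ in the norm $\|r\|_g^2=\int(r'^2+4gr^2)$, for which
$\|r\|_{L^2}+\|r\|_{L^\infty}\le Cg^{-1/4}\|r\|_g$. On bounded sets, and together with
any fixed number of derivatives,
\begin{equation}\label{stiff}
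 (H,p,N)=\left(\tfrac12\|r\|_g^2+H[z],\,p[z],\,N[z]\right)+O(g^{-1/4}),
\end{equation}
where $[z]$ denotes the value at $r=0$.

With $\vartheta=\theta_2-\theta_1$, the limiting action is
\[
 S[z]=\int\left[\frac{J^2}2+\frac{n'^2}{8n(1-n)}
 +\frac{n(1-n)}2(1+\vartheta'^2)-Vn\vartheta'-\mu n\right].
\]
Apart from the first term, this is the action of an easy-axis ferromagnet, whose
solitons are known \cite{kik}. In our variables they are
\begin{equation}\label{z}
 z=\frac{\big(\sqrt2\cosh(\ka y-ip/2),\ \sqrt{\ka\sinh N}\,e^{iVy}\big)}
 {\sqrt{\cosh N+\cosh2\ka y}},\qquad \ka=\frac{\cosh N-\cos p}{\sinh N},
\end{equation}
with $V=\sin p/\sinh N$ and $\mu=1-\ka\coth N$. They satisfy the integrated
Euler--Lagrange equations
\[
 J=0,\qquad \vartheta'=\frac V{1-n},\qquad n'^2=4n^2\left[\ka^2-2(1-\mu)n+n^2\right],
\]
where $\ka^2=1-2\mu-V^2$. Their momentum, particle number and energy are $p$, $N$ and
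$\ka$. The family (\ref{z}) is smooth for all real $p$, including $p=\pi$, where $z_1$
has a zero.

We verify (a)--(c) for $S[z]$. Write nearby fields as
$e^{i\beta}(z+\alpha z^\perp)/\sqrt{1+|\alpha|^2}$, with
$z^\perp=(-\bar z_2,\bar z_1)$ and complex $\alpha\in H^1$. The phase $\beta$ enters only
through $J$, to which it adds $\beta'$. The quadratic part of the action is thus
$\frac12\int J^2$, with the linearized $J$ as an independent variable, plus a form in
$\alpha$ alone. The kernel of the latter obeys two real second-order equations with the
positive symbol $\frac12(k-V)^2+\frac12\ka^2$ at infinity. It has dimension at most two,
and the constant $\beta$ adds one more, which proves (a).

At $p=0$ the soliton is real, and the form splits into Sturm--Liouville forms for
$\re\alpha$ and $\im\alpha$. Their zero modes are $n'/\sqrt{n(1-n)}$, which has one node,
and $\sqrt{n(1-n)}$, which has none. This proves (b). The form in (c) is the Hessian of
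the energy $\ka(p,N)$. Its determinant is $-\ka^2/\sinh^2N<0$, which proves (c).

By Eq.~(\ref{stiff}), the implicit function theorem now applies with bounds independent
of $g$ and of $p\in[0,2\pi]$. For each $N>0$ and all $g\ge g_0(N)$ it gives a smooth
family of stable solitons of the full system (\ref{imm}). They are subcritical, since
$V^2<g$ and $1-2\mu-V^2>0$. Their energy is
\[
 E_g(p)=\frac{\cosh N-\cos p}{\sinh N}+O(g^{-1/4}).
\]
The shift $p\to p+2\pi$ only changes the sign of $z_1$ and the branch of $\Delta_1$. By
local uniqueness the family extends to all real $p$, and $E_g$ is exactly
$2\pi$-periodic.

The Hamiltonian is $H=E_g(p)+NU(x)$. Let $U=-fx$, $f>0$, on an interval containing the
path, and let $U$ be constant far away on each side. Then $p=p(0)+Nft$. For $h=0$ the
theorem gives, on any fixed time interval,
\begin{equation}\label{bloch}
 X(t)=x_0(0)+\frac{E_g(p(0)+Nft)-E_g(p(0))}{Nf}+O(\eps).
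\end{equation}
The soliton oscillates with the period $2\pi/(Nf)$, which does not depend on $g$, over a
distance $[2/\sinh N+O(g^{-1/4})]/(Nf)$. This is the law predicted in
Refs.~\cite{kgzv,bres} and observed in Ref.~\cite{rabec}. Eq.~(\ref{bloch}) establishes
it for the coupled Gross--Pitaevskii equations at fixed large $g$, with no assumption of
adiabaticity or of constant total density.

\section{Conclusion}

We have shown that the Hamiltonian description of soliton motion along a large-scale flow
holds for vector NLS equations with the error bound (\ref{main}). It follows from
energetic stability and does not require integrability. The momentum and the Hamiltonian
are given by Eq.~(\ref{pH}) in terms of the soliton on a uniform background. The theorem
yields the Newton equation (\ref{newton}) for dark-bright solitons on an evolving flow
and the Bloch oscillations (\ref{bloch}).

The proof needs a smooth background without vacuum that satisfies the Landau criterion in
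some local frame. It therefore does not cover dispersive shocks, the edges of a trapped
cloud, or the Manakov system with two dark components, for which the matrix in
Eq.~(\ref{landau}) is never positive definite.

\end{document}
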